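# The Voronoi tessellation of the Cremona group over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe, over any field, the Voronoi tessellation of the nef part of the hyperbolic space on which the plane Cremona group acts. A cell is cut out by the maps of Jonquières type and the maps of degree at most 61. Two cells that meet differ by a map of Jonquières type or of degree at most 66. Both bounds are attained over $\mathbb Q$. We determine all adjacent and quasi-adjacent cells. In the whole hyperbolic space, the two bounds hold with an absolute constant in place of 61 and 66.

**Contents.** Introduction. 1. Preliminaries. 2. Construction of the tessellation. 3. The Voronoi cell of the identity. 4. Cells adjacent to the cell of the identity. 5. Cells quasi-adjacent to the cell of the identity. 6. Cells in the whole hyperbolic space.

## Introduction

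The plane Cremona group $\operatorname{Bir}(\mathbb P^2_k)$ consists of the birational self-maps of the projective plane defined over a field $k$. Like $\mathrm{PSL}(2,\mathbb Z)$, it acts on a hyperbolic space with a discrete orbit, and one can ask for the sides and cusps of the associated Dirichlet domain. A. Lonjou [Lo1] studied this question for algebraically closed $k$, inside an invariant convex subset. This article treats every field, and then the whole space.

### Generators

Over an algebraically closed field, linear maps and Jonquières maps generate the Cremona group. Over $\mathbb Q$ they do not [LZ]. In general, generators come from Sarkisov links. These were classified by V. Iskovskikh [Isk] over perfect fields, and by F. Bernasconi, A. Fanelli, J. Schneider and S. Zimmermann [BFSZ] over all fields.

The links pass through rational del Pezzo surfaces of Picard rank one and degree 8, 6 or 5, which we call of type $D_8$, $D_6$, $D_5$. They also put certain pencils of conics on the same footing as pencils of lines (see [Sch, §6]). Accordingly, we say that a map is *of Jonquières type* if it sends a pencil of lines to a pencil of lines, or a pencil of conics without rational base point to another such pencil.

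### Action on a hyperbolic space

Let $\mathbb H^\infty$ be the hyperboloid in the Picard–Manin space, $\ell$ the class of a line, and $e_p$ the exceptional class of a point $p$. We consider the invariant convex sets
$$\mathcal E\subset\mathcal N\subset\mathbb H^\infty .$$
Here $\mathcal N$ consists of the nef classes. The set $\mathcal E$, which is the one used in [Lo1], consists of the nef classes that are non-negative against the anticanonical class.

### Voronoi tessellation

The cell of a Cremona map $f$ is
$$\mathcal V(f)=\{c\in\mathcal N\mid \operatorname{d}(c,f_\#\ell)\le \operatorname{d}(c,g_\#\ell)\text{ for all }g\in\operatorname{Bir}(\mathbb P^2_k)\}.$$
Two cells are *adjacent* if they meet. They are *quasi-adjacent* if their intersections with $\mathcal E$ share a point at infinity.

For algebraically closed $k$, Lonjou proves that Jonquières maps suffice to cut out $\mathcal V(\mathrm{id})\cap\mathcal E$. She also proves that the adjacent cells come from maps of Jonquières type and from maps with at most eight base points in almost general position, which have degree at most 17. In [Lo2] she uses the tessellation to build a hyperbolic graph.

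After giving a normal form for nef classes in Section 2, we prove the following in Section 3.

**Theorem 1.** *Let $k$ be any field. A class $c\in\mathcal N$ lies in $\mathcal V(\mathrm{id})$ if and only if*
$$\operatorname{d}(f_\#c,\ell)\ge \operatorname{d}(c,\ell)$$
*for every $f$ of Jonquières type and every $f$ of degree at most $61$. Over $\mathbb Q$, the number $61$ cannot be lowered. If $k$ is algebraically closed or real closed, the maps of Jonquières type suffice.*

Section 4 determines the adjacent cells. Let $Y$ be a regular projective surface with a birational map to $\mathbb P^2$, such that $-K_Y$ is nef. A class $h$ in the orbit of $\ell$ defines a net on $Y$. Its base points, infinitely near ones included, form the *base cycle* $B_Y(h)=\sum m_pe_p$.

The *kind* of $Y$ is the first row of the following table that applies. In the table, $p$ and $p'$ are distinct rational points.

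| Kind | $Y$ dominates | Standard cycles |
|---|---|---|
| (a) | a surface isomorphic to $\mathbb P^2$ | $0$ |
| (b) | $\mathbb F_0$ or $\mathbb F_2$ | $e_q$ with $\deg q$ odd |
| (c) | a surface $D_8$ | $e_p$ |
| (d) | a surface $D_5$ | $2e_p$, and $3e_q+e_p$ with $\deg q=2$ |
| (e) | a surface $D_6$ | $2e_p+e_{p'}$ |

We call $h$ *standard over $Y$* if $B_Y(h)$ is a standard cycle. The *test class* of two standard classes is $-K_Y-\sum\theta_qe_q$. The sum runs over the non-rational points of the two base cycles, of which there are at most two. We put $\theta_q=1-1/\deg q$ in kind (b) and $\theta_q=5/6$ in kind (d).

**Theorem 2.** *Over any field, the maps $f$ such that $\mathcal V(f)$ is adjacent to $\mathcal V(\mathrm{id})$ are exactly:*

- *the maps of Jonquières type;*
- *the maps for which $\ell$ and $f_\#\ell$ are standard over some $Y$ with $-K_Y$ nef and big, and have a nef test class.*

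*The maps of the second family have degree at most $66$. Over $\mathbb Q$, this bound is attained by a map that is not of Jonquières type.*

Section 5 deals with the boundary at infinity.

**Theorem 3.** *Over any field, the points at infinity of $\mathcal V(\mathrm{id})\cap\mathcal E$ are exactly:*

- *the classes of pencils of lines, and of pencils of conics without rational base point;*
- *the nef classes $-K_Y$ with $K_Y^2=0$ such that $\ell$ is standard over $Y$ with only rational base points.*

*The cell $\mathcal V(f)$ is quasi-adjacent to $\mathcal V(\mathrm{id})$ if and only if $f$ is of Jonquières type, or $\ell$ and $f_\#\ell$ both satisfy the second condition for one surface $Y$.*

In particular there is no "special" class at infinity, which settles a question left open in [Lo1, §5]. Theorem 3 also shows that the position hypothesis on nine points in [Lo1, Théorème 3] has to be strengthened (Remark 5.3).

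In Section 6 we drop nefness. Lonjou's first two theorems then fail even over $\mathbb C$, where a side of degree 41 appears. The following remains true.

**Theorem 4.** *There is an absolute constant $N$ with the following property. Over any field, define the cells in the whole of $\mathbb H^\infty$. If the cells of $f$ and of the identity meet, then $f$ is of Jonquières type or has degree at most $N$. The maps of these two families suffice to cut out the cell of the identity.*

We do not determine the best value of $N$.

The method is adjunction, in the form of the Noether–Fano–Iskovskikh inequalities [Co, Isk]. A. Calabri and C. Ciliberto [CC] and M. Mella and E. Polastri [MP] used this idea over $\mathbb C$ to find plane models of minimal degree of curves. Over a non-closed field, adjunction may end on a surface that dominates no plane. The main task is then to find the cheapest ways back to a plane.

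## 1. Preliminaries

### 1.1. The Picard–Manin space

A *model* is a regular projective surface $S$ over $k$ with a birational map to $\mathbb P^2$. Points are closed, curves are integral, and degrees and intersection numbers are taken over $k$. Every model has a rational point.

Let $\mathcal B(S)$ be the set of points of $S$, called *proper*, together with all infinitely near points. Each point lies above a unique proper point, its *root*. A class of the Picard–Manin space is written
$$c=c_S-\sum_{p\in\mathcal B(S)}m_p(c)\,e_p,\qquad c_S\in \operatorname{Pic}(S)_{\mathbb R},\qquad \sum m_p(c)^2\deg p<\infty .$$
The sum is orthogonal, and $e_p^2=-\deg p$. The class is *defined on $S$* if $c=c_S$. The canonical form is
$$K\cdot c=K_S\cdot c_S+\sum m_p(c)\deg p .$$
The Hilbert norm is given by $\|c\|^2=2(c\cdot\ell)^2-c^2$.

The *positive cone* is $\{c^2\ge0,\ c\cdot\ell>0\}$, and $\mathbb H^\infty$ is its subset $\{c^2=1\}$, with $\cosh\operatorname{d}(c,c')=c\cdot c'$. Two classes of the positive cone satisfy the Hodge inequality $c\cdot c'\ge\sqrt{c^2c'^2}$. Their product vanishes only if they are isotropic and proportional.

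A class is *nef* if it is non-negative on every curve of every model. In that case every $c_S$ is nef, $c^2\ge0$, and the multiplicities are non-negative. If $q$ lies above $p$, then $e_p-e_q$ is effective, and so
$$\deg p\mid\deg q\quad\text{and}\quad m_q(c)\deg q\le m_p(c)\deg p. \tag{1.1}$$

The elements of the orbit of $\ell$ correspond to the models isomorphic to $\mathbb P^2$, and we call them *planes*. A plane $h$ is nef, with $h^2=1$ and $K\cdot h=-3$. We have $\deg f=\ell\cdot f_\#\ell$. Put
$$\mu(c)=\inf\{c\cdot h\mid h\text{ a plane}\},\qquad M(c)=\{h\text{ a plane}\mid c\cdot h=\mu(c)\}.$$
Thus $c\in\mathcal N$ lies in $\mathcal V(f)$ exactly when $f_\#\ell\in M(c)$.

We use the cone and contraction theorems for regular surfaces [Ta], and Riemann–Roch in the form $\chi(D)=1+D\cdot(D-K_S)/2$. For a curve $C$, the integer $\kappa_C=\dim_kH^0(C,\mathcal O_C)$ divides every intersection number with $C$. Adjunction gives
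$$C^2+K\cdot C\in\{-2\kappa_C,\,0,\,2\kappa_C,\dots\}. \tag{1.2}$$
So a curve with $C^2<0$ satisfies $C^2=K\cdot C$ if $K\cdot C<0$, and $C^2=-2\kappa_C$ if $K\cdot C=0$.

### 1.2. Mori fibre spaces

**Theorem 1.1** ([Isk] for perfect fields; [BFSZ, Theorems A and C] in general). *A rational Mori fibre space of dimension two has one of the following types:*

- *$\mathbb P^2$, $D_8$, $D_6$ or $D_5$, of Picard rank one. A surface $D_8$ is a quadric.*
- *A conic bundle over $\mathbb P^1$ which is a Hirzebruch surface, the blow-up $C_5$ of a point of degree $4$ in $\mathbb P^2$, or the blow-up $C_6$ of a point of degree $2$ in a surface $D_8$.*

*Birational maps between them are composed of isomorphisms and Sarkisov links. Apart from the exchange of the rulings of $\mathbb F_0$, a link $X\leftarrow Z\to X'$ blows up points of degrees $(j,j')$, where $0$ stands for an isomorphism.*

*If $X$ and $X'$ have the same type, all Hirzebruch surfaces counting as one type, then $j=j'$. Moreover $j\ge3$ for $D_5$ and $j\ge2$ for $D_6$. Up to inversion, the other links are:*

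| $X,X'$ | $\mathbb P^2,\mathbb F_1$ | $\mathbb P^2,C_5$ | $D_8,C_6$ | $\mathbb P^2,D_8$ | $\mathbb P^2,D_5$ | $D_8,D_6$ | $D_8,D_5$ |
|---|---|---|---|---|---|---|---|
| $(j,j')$ | $(1,0)$ | $(4,0)$ | $(2,0)$ | $(2,1)$ | $(5,1)$ | $(3,1)$ | $(5,2)$ |

The Picard group is generated by $H=-K_X/2$ for $D_8$, and by $-K_X$ for $D_5$ and $D_6$. The theorem shows that every model with nef anticanonical class has one of the kinds (a)–(e).

The next lemma is a numerical form of the factorization centres of Lin, Shinder and Zimmermann [LSZ]. Put
$$r(\mathbb F_n)=1,\quad r(\mathbb P^2)=r(C_5)=0,\quad r(D_8)=r(C_6)=r(D_5)=-1,\quad r(D_6)=-2 .$$

**Lemma 1.2.** *Let $S$ dominate a Mori fibre space $X$. The sum of $r(X)$ and the number of rational points blown up by $S\to X$ does not depend on $X$. In particular, every plane has at least $-r(X)$ rational base points in $\mathcal B(X)$.*

*Proof.* We may replace $S$ by a higher model. It then suffices to treat one link, and there the claim is read off Theorem 1.1. For the last assertion, take for $S$ the blow-up of the base points of the plane. ∎

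### 1.3. Elementary transformations

A *fibre class* is the class $F$ of a fibre over a rational point of a Mori conic bundle $X\to\mathbb P^1$. It satisfies $F^2=0$ and $K\cdot F=-2$.

Let $p\in X$ lie over $b\in\mathbb P^1$, and let $i$ be the multiplicity of the fibre at $p$. Every nef class $c$ satisfies
$$i\,m_p(c)\deg p\le (c\cdot F)\deg b. \tag{1.3}$$
If $i=1$ and $\deg p=\deg b$, then $p$ is the centre of an *elementary transformation*: we blow up $p$ and contract the strict transform of the fibre to a point $p^*$. We have $e_{p^*}=(\deg p)F-e_p$. The only change in $\mathcal B(X)$ is that $p^*$ replaces $p$, and $m_{p^*}(c)=c\cdot F-m_p(c)$.

**Lemma 1.3.** *Let $z$ be a nef class defined on some model, and let $\Sigma=\{p\in\mathcal B(X)\mid m_p(z)>z\cdot F/2\}$. Successive elementary transformations at the points of $\Sigma$ lead to a conic bundle on which all multiplicities of $z$ are at most $z\cdot F/2$.*

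*Proof.* If $\Sigma$ is non-empty, it contains a proper point $p$ by (1.1). By (1.3), $p$ is the centre of an elementary transformation. We have $m_{p^*}(z)<z\cdot F/2$, so we conclude by induction on the cardinality of $\Sigma$. ∎

## 2. Construction of the tessellation

### 2.1. Covering

The argument of [Lo1, §2] works over any field.

**Lemma 2.1.** *The cells cover $\mathcal N$.*

*Proof.* Let $c\in\mathcal N$. The planes $h$ with $c\cdot h\le c\cdot\ell$ have bounded degree, by the triangle inequality. If $h$ has degree $d$, then $d\,(c\cdot\ell)-c\cdot h$ is a sum of $3d-3$ multiplicities of $c$, with repetitions allowed. These multiplicities are non-negative and accumulate only at $0$. Such sums therefore contain no infinite strictly increasing sequence, and $\mu(c)$ is attained. ∎

### 2.2. Normal form of a nef class

For a Mori fibre space $X$, let $A_X=-K_X$ in rank one and $A_X=F$ otherwise. For a nef class $c$, put
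$$\nu(c)=\inf_X\frac{c\cdot A_X}{-K\cdot A_X}.$$
If $c^2>0$, then $\nu(c)>0$. Indeed, $c-\eta\ell$ lies in the positive cone for some $\eta>0$, so $c\cdot A_X\ge\eta$, while $-K\cdot A_X\le9$.

**Proposition 2.2.** *Let $c$ be nef with $\nu=\nu(c)>0$. There is a Mori fibre space $X$ such that*
$$c=-\nu K_X+tF-\sum_{p\in\mathcal B(X)}\lambda_pe_p,\qquad t\ge0,\quad 0\le\lambda_p\le\nu, \tag{2.1}$$
*with $t=0$ if $X$ has rank one. If $c$ is defined on $S$, we can choose $X$ dominated by $S$.*

*Proof.* Start from a model $S$ with $m_p(c)\le\nu$ on $\mathcal B(S)$, and put $P=c_S+\nu K_S$.

If $P$ is not nef, choose an extremal ray $R$ with $P\cdot R<0$. It is $K_S$-negative because $c_S$ is nef.

If $P$ is nef, we look for a $K_S$-negative extremal ray with $P\cdot R=0$. For $\nu'>\nu$, the class $c_S+\nu'K_S$ is not pseudo-effective. Otherwise every $A=A_X$ would satisfy
$$c\cdot A+\nu'K\cdot A=(c_S+\nu'K_S)\cdot A+\sum_{p\in\mathcal B(S)}(\nu'-m_p(c))\,m_p(A)\deg p\ge0,$$
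contrary to the definition of $\nu$. Hence $P$ is not big, and $P^2=0$.

If $P=0$, any $K_S$-negative extremal ray will do. If $P\ne0$, then $P$ is not proportional to $c_S$, since $P+\varepsilon K_S$ would then be nef for small $\varepsilon>0$. Thus $P\cdot c_S>0$, and so $K_S\cdot P<0$. By the cone theorem, $P$ is the sum of a pseudo-effective class and a non-zero class on a $K_S$-negative extremal ray $R$. The equality $P^2=0$ gives $P\cdot R=0$.

In both cases, contract $R$. If this is the blow-down to a point $p$, then $m_p(c)\le\nu$ and we repeat the process. Otherwise $S=X$ is a Mori fibre space. The definition of $\nu$ excludes $P\cdot R<0$, so $P$ is nef and vanishes on $R$. Thus $P=tF$ with $t\ge0$, or $P=0$ in rank one. ∎

Two identities follow by expanding (2.1), whatever the sign of $t$ or the size of the $\lambda_p$. In the second one, $h$ is a plane.
$$c^2+\nu K\cdot c=2\nu t+\sum\lambda_p(\nu-\lambda_p)\deg p, \tag{2.2}$$
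$$c\cdot h=3\nu+t\,F\cdot h+\sum(\nu-\lambda_p)\,m_p(h)\deg p. \tag{2.3}$$

**Corollary 2.3.** *A nef class $h\in\operatorname{Pic}(S)$ with $h^2=1$ and $K\cdot h=-3$ is a plane.*

*Proof.* Identity (2.2) gives $\nu\le1/3$. Since $h$ is integral, $2\nu$ is an integer unless $X\simeq\mathbb P^2$. So $X\simeq\mathbb P^2$ and $\nu=1/3$, and the integers $\lambda_p$ vanish. ∎

### 2.3. Planes seen from a surface of rank one

**Lemma 2.4.** *Let $p$ be a proper rational point of $X$. The following classes are planes:*

1. *$H-e_p$, if $X$ has type $D_8$;*
2. *$-K_X-2e_p$ and $-2K_X-3e_q-e_p$, if $X$ has type $D_5$ and $q$ is a proper point of degree $2$;*
3. *$-K_X-2e_p-e_{p'}$, if $X$ has type $D_6$ and $p'$ is a rational point of the blow-up of $p$.*

*Proof.* Each of these classes $g$ satisfies $g^2=1$ and $K\cdot g=-3$, so it suffices to prove that $g$ is nef. It is non-negative on the curves exceptional over $X$, and $h^0(g)\ge3$ by Riemann–Roch. A curve $C$ with $g\cdot C<0$ is therefore a non-exceptional fixed component of a system of positive dimension. This is impossible when $g_X$ generates $\operatorname{Pic}(X)$.

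In the remaining case, $C=-K_X-me_q-m'e_p$. The argument just given shows that $-K_X-e_q$ and $-K_X-2e_p$ are nef, so $m,m'\le2$. Then $g\cdot C=10-6m-m'<0$ forces $m=2$. On the blow-up of $q$, we obtain a curve with self-intersection $-3$ and canonical degree $-1$. This contradicts (1.2). ∎

**Remark 2.5.** Let $X$ have rank one, and let $p$ be proper. Suppose that $-aK_X-me_p$ is nef, with $m>a>0$. The anticanonical class of the blow-up of $p$ is then interior to the nef cone, so $p$ is the centre of a link. By Lemma 2.4 and Theorem 1.1, the blow-up of a rational point of $D_6$, or of a point of degree 2 of $D_5$, therefore dominates a surface $D_8$.

**Lemma 2.6.** *Let $X$ have type $D_5$ or $D_6$, and let $h$ be a plane. Then $m_p(h)\ge2$ for some rational $p\in\mathcal B(X)$, or $X$ has type $D_5$ and $m_q(h)\ge3$ for some $q\in\mathcal B(X)$ of degree $2$.*

*Proof.* Write $h_X=-aK_X$ and argue by induction on the positive integer $a$. By (2.2), $\sum m_p(a-m_p)\deg p=1-3a<0$. So some proper point $p$ has multiplicity $m>a$.

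If $p$ is rational, we are done. If $X$ has type $D_5$ and $\deg p=2$, then $2(a+1)^2\le 2m^2<5a^2$. This gives $a\ge2$ and $m\ge3$.

Otherwise $p$ is the centre of a link $X\leftarrow Z\to X'$ between surfaces of the same type. Pushing $h_Z+aK_Z=-(m-a)e_p$ down to $X'$ gives $h_{X'}=-a'K_{X'}$ with $a'<a$. The point supplied by the induction hypothesis has degree smaller than $\deg p$. It is thus not the centre of $Z\to X'$, and it belongs to $\mathcal B(X)$. ∎

### 2.4. Jonquières pairs

Let $F$ be a fibre class. If it comes from a Hirzebruch surface, then $\mu(F)=1$, because elementary transformations at rational points lead to $\mathbb F_1$.

On $C_5$ we have $F=2g-e_q$, where $g$ is a plane and $\deg q=4$. On $C_6$ we have $F=H-e_q$ with $\deg q=2$. In both cases $F$ has even intersection with every integral class. The planes $g$ and $H-e_p$ show that $\mu(F)=2$.

Two planes form a *Jonquières pair* if they lie in $M(F)$ for one fibre class $F$. If $\ell\in M(F)$, the equalities $F^2=0$ and $K\cdot F=-2$ show that $F$ is a pencil of lines, or a pencil of conics whose base points have even degree. Conversely, resolving such a pencil and contracting curves in the fibres gives a fibre class with $\ell\in M(F)$. Hence $f$ is of Jonquières type exactly when $(\ell,f_\#\ell)$ is a Jonquières pair.

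## 3. The Voronoi cell of the identity

We first compute $M(c)$ from the normal form. Rescale so that $\nu=1$, and call $w_p=1-\lambda_p\in[0,1]$ the *weight* of $p$. Weights accumulate only at 1. By (1.1), replacing a point by its root does not increase its weight.

### 3.1. The case $t>0$

**Lemma 3.1.** *Let $X\simeq\mathbb F_n$ be a model with fibre class $F$, and put $\Lambda_X=\frac12(-K_X-F)$. Let $c$ be nef with $c\cdot F=2$.*

1. *An elementary transformation at $q$ adds $\frac12(\deg q)F-e_q$ to $\Lambda_X$, and so adds $(1-m_q(c))\deg q$ to $c\cdot\Lambda_X$. It changes the parity of $n$ exactly when $\deg q$ is odd.*
2. *The class $\Lambda_X$ is a plane if $n=1$. In general, $c\cdot\Lambda_X\ge n+1$ and $\mu(c)\le c\cdot\Lambda_X+|n-1|$.*
3. *A proper point $q$ of odd degree with $(1-m_q(c))\deg q<1$ is the centre of an elementary transformation.*
4. *If all multiplicities of a plane $h$ on $\mathcal B(X)$ are at most $F\cdot h/2$, then $n\le1$.*

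*Proof.* We have $\Lambda_X=\sigma+\frac{n+1}2F$, where $\sigma$ is a section with $\sigma^2=-n$. This class is integral exactly when $n$ is odd. Point 1 now follows from §1.3. Point 2 follows too, because $|n-1|$ elementary transformations at rational points lead to $\mathbb F_1$.

If $q$ is not a centre, its degree $j$ over its image in $\mathbb P^1$ is at least 3. Then (1.3) gives $m_q(c)\le2/j$, so $(1-m_q(c))\deg q\ge j-2\ge1$. This proves point 3.

For point 4, write $h_X=-\frac a2K_X+bF$ with $a=F\cdot h\ge1$. Identity (2.2) gives $ab\le1-3a/2<0$. So $0\le h\cdot\sigma=\frac a2(2-n)+b$ forces $n<2$. ∎

**Proposition 3.2.** *If $t>0$ in (2.1), then $M(c)\subset M(F)$.*

*Proof.* We use (2.3). If $X$ has type $C_5$, then $c\cdot h\ge3+tF\cdot h$ for every plane, and the plane dominated by $X$ gives the value $3+2t$.

If $X$ has type $C_6$, let $p$ be a proper rational point of least weight. Lemma 1.2 gives $c\cdot h\ge3+tF\cdot h+w_p$, and the plane $H-e_p$ gives the value $3+2t+w_p$. The claim follows in these two cases.

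Now let $X$ be a Hirzebruch surface, so that $c\cdot\Lambda_X=3+t$. Suppose that $h\in M(c)$ and $a=F\cdot h\ge2$. Apply Lemma 1.3 to $h$. Let $X'$ be the resulting surface, and put $W=\sum_{p\in\Sigma}w_p\deg p$. Since $m_p(h)\ge2$ on $\Sigma$,
$$\mu(c)\ge3+at+2W>3+t+W=c\cdot\Lambda_{X'} .$$
By points 2 and 4 of Lemma 3.1, $X'\simeq\mathbb F_0$ and $\mu(c)\le4+t+W$.

The intersection form of $X'$ is even and $h^2=1$. So $h$ has a base point $q$ of odd degree on $X'$, which we may take proper. Put
$$w=\max\{0,(1-m_q(c))\deg q\}.$$
The points $p^*$ with $p\in\Sigma$ satisfy $m_{p^*}(c)\ge1$. Hence $q\in\mathcal B(X)\setminus\Sigma$ if $w>0$. In all cases $\mu(c)\ge3+at+2W+w$, and therefore
$$(a-1)t+W+w\le1 .$$
In particular $w<1$, so there is an elementary transformation at $q$. It leads to a surface $X''$ of odd index with
$$c\cdot\Lambda_{X''}\le3+t+W+w<\mu(c).$$
This index is thus at least 3, which gives $t+W+w\ge1$. It follows that $a=2$.

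Then $m_q(h)=1$, and all multiplicities of $h$ on $X''$ are at most 1. This contradicts point 4 of Lemma 3.1. ∎

We also record that every class (2.1) satisfies
$$\mu(c)\le6\nu+2t. \tag{3.1}$$
In rank one, this follows from Lemma 2.4. For $C_5$ and $C_6$, use the planes in the proof above. For $\mathbb F_n$ and $\nu=1$, Lemma 3.1 gives $n\le t+2$, and then $\mu(c)\le4+2t$.

### 3.2. The case $t=0$

Blowing up the points of weight zero gives a model $Y$ with
$$c=-K_Y-\sum_{p\in\mathcal B(Y)}(1-w_p)e_p,\qquad 0<w_p\le1. \tag{3.2}$$
The class $-K_Y=c_Y$ is nef. Define the weight of a cycle $B=\sum m_pe_p$ as $w(B)=\sum w_pm_p\deg p$. Then $c\cdot h=3+w(B_Y(h))$ for every plane $h$.

**Proposition 3.3.** *Let $c$ be a nef class of the form (3.2). A plane $h$ lies in $M(c)$ if and only if $B_Y(h)$ is standard and has least weight among standard cycles. In that case, every non-rational point $q$ of $B_Y(h)$ is proper on $Y$ and satisfies $m_q(c)\ge\theta_q$.*

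*Proof.* Weights are positive, so the first assertion follows from two claims:

(i) the base cycle of every plane contains a standard cycle;

(ii) some standard cycle of least weight is the base cycle of a plane.

Let $X$ be a surface dominated by $Y$ as in the table of kinds. Give weight zero to the points blown up by $Y\to X$. Kind (a) is clear.

*Kind (b).* Choose $q\in\mathcal B(X)$ of odd degree with $w=w_q\deg q$ minimal. We have $w\le1$, and we may take $q$ proper. If $w=1$, take $q$ rational, and off the negative section when $X\simeq\mathbb F_2$. The elementary transformation at $q$ then leads to $\mathbb F_1$.

If $w<1$, Lemma 3.1 gives an elementary transformation at $q$. The new index $n$ is odd and satisfies $n+1\le3+w$, so again $n=1$. In both cases $\Lambda_X+\frac12(\deg q)F-e_q$ is a plane.

Since $Y$ is not of kind (a), we get $w>0$. So $Y\to X$ blows up no point of odd degree, and (ii) holds. Claim (i) holds because the intersection form of $X$ is even.

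In the other kinds, $Y\to X$ blows up no rational point, and in kind (d) no point of degree 2. Otherwise Lemma 2.4 and Remark 2.5 would put $Y$ in an earlier row. Claim (i) now follows from Lemmas 1.2 and 2.6. For (ii), let $p$ be a proper rational point of $X$ of least weight. We apply Lemma 2.4 to the following cycles.

*Kind (c).* Take $e_p$.

*Kind (d).* The least weight is attained by $2e_p$, or by some $3e_q+e_p$ with $6w_q\le w_p\le 1$. In the second case $m_q(c)\ge5/6$, so the root of $q$ is not rational, by (1.1). We may therefore take $q$ proper.

*Kind (e).* Take $2e_p+e_{p'}$, where $p'$ has least weight among the other rational points. We may take $p'$ proper on the blow-up of $p$.

Finally, comparison with $e_p$ in kind (b) and with $2e_p$ in kind (d), for a rational point $p$, gives $m_q(c)\ge\theta_q$. Inequality (1.1) applied to $h$ shows that $q$ is proper. ∎

**Lemma 3.4.** *In Proposition 3.3, suppose that $K_Y^2>0$, and let $h,h'\in M(c)$. Then $h\cdot h'\le66$. If $B_Y(h)=B_Y(h')$, or if $Y$ has rank one, then $h\cdot h'\le61$.*

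*Proof.* Put $B=B_Y(h)$, $\alpha=-K_Y\cdot h$, $\beta=h_Y^2$ and $\gamma=2\alpha^2/K_Y^2-\beta$. Use primes for $h'$. The Hodge inequality gives $(h_Y+h_Y')^2\le2(\alpha^2+\alpha'^2)/K_Y^2$. Hence
$$h\cdot h'\le\tfrac12(\gamma+\gamma')+B\cdot B',\qquad\text{with } B\cdot B'\le0. \tag{3.3}$$
Since $c^2\ge0$, we have $K_Y^2\ge\sum\theta_q^2\deg q$, summed over the non-rational points of $B+B'$. This gives the constraints in the following table.

| $B$ | $\alpha$ | $\beta$ | Constraint | Bound on $\gamma$ |
|---|---|---|---|---|
| $0$ | 3 | 1 | | 17 |
| $e_p$ | 4 | 2 | | 30 |
| $e_q$, $\deg q=j\ge3$ | $j+3$ | $j+1$ | $j-1\le K_Y^2\le8$ | 32 |
| $2e_p$ | 5 | 5 | | 45 |
| $3e_q+e_p$ | 10 | 20 | $K_Y^2\ge2$ | 80 |
| $2e_p+e_{p'}$ | 6 | 6 | | 66 |

The bound 66 is clear unless one cycle, say $B$, is $3e_q+e_p$. There are then three cases.

- If $B'$ has no point of degree 2, then $\gamma'\le20$ and $h\cdot h'\le50$.
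- If $B'$ contains $q$, then $B\cdot B'\le-18$ and $h\cdot h'\le62$.
- If $B'$ contains another point of degree 2, then $K_Y^2\ge3$ and $\gamma,\gamma'<47$.

If $B=B'$, then $h\cdot h'\le\gamma+1-\beta\le61$. If $Y$ has rank one, then $K_Y^2\ge5$ and kind (b) does not occur, so $\gamma,\gamma'\le20$. ∎

### 3.3. The sides of the cell

**Lemma 3.5.** *Let $c$ lie in the positive cone, with $\ell\notin M(c)$. Let $c'$ be a class of the positive cone, defined on some model and close enough to $c$. Then there are $s>0$ and a plane $h$ such that $\ell,h\in M(c'+s\ell)$ and $c\cdot h<c\cdot\ell$.*

*Proof.* For a plane $g$ of degree $d>1$, put $\varphi_g(x)=x\cdot(\ell-g)/(d-1)$. This form is 2-Lipschitz, because $\|\ell-g\|^2=2d(d-1)$.

Choose a plane $g_0$ with $\varphi_{g_0}(c)=4\eta>0$, and assume $\|c-c'\|<\eta$. Then $s=\sup_g\varphi_g(c')>2\eta$. We have $\varphi_g(c')\le c'\cdot\ell/(d-1)$, and planes of bounded degree give only finitely many values. So the supremum is attained at some plane $h$, and $\varphi_h(c)>0$. Finally,
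$$(c'+s\ell)\cdot(g-\ell)=(d-1)(s-\varphi_g(c'))\ge0,$$
with equality for $g=h$. ∎

**Theorem 3.6.** *Let $c$ be a nef class with $\ell\notin M(c)$. There is a plane $h$ with $c\cdot h<c\cdot\ell$ such that $(\ell,h)$ is a Jonquières pair or $\ell\cdot h\le61$. If $k$ is algebraically closed or real closed, the pair can be taken to be a Jonquières pair.*

*Proof.* Choose $S\to\mathbb P^2$ that blows up at least three rational points, with $c_S$ close to $c$. Choose an ample class $c'$ on $S$, close to $c_S$, that is orthogonal to no non-zero element of $\operatorname{Pic}(S)$. Apply Lemma 3.5 and put $b=c'+s\ell$.

The class $b$ is ample on $S$. The space $V=b^\perp\cap\operatorname{Pic}(S)_{\mathbb Q}$ meets $\ell^\perp$ trivially, so $\dim V\le1$.

Take a normal form of $b$ with $X$ dominated by $S$. If $t>0$, Proposition 3.2 concludes. Otherwise rescale $b$ to the form (3.2). Then $S$ dominates $Y$, and $K_Y^\perp\cap\operatorname{Pic}(Y)\subset V$. So $Y$ has rank at most two.

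We claim that $h$ is defined on $S$. This is clear in kind (a). In the other kinds, Lemma 1.2 and the proof of Proposition 3.3 show that $S\to Y$ blows up at least two rational points. They have weight less than 1 because $b$ is ample. A standard cycle of least weight therefore contains no point of weight 1, hence no point of $\mathcal B(S)$. This proves the claim, and so $\ell-h\in V$.

If $Y$ has rank two, it follows that $\ell-h$ is defined on $Y$, that is, $B_Y(\ell)=B_Y(h)$. In either rank, Lemma 3.4 gives $\ell\cdot h\le61$.

Suppose finally that all points have degree at most 2. By Theorem 1.1, the types $D_5$, $D_6$ and $C_5$ do not occur. Thus $K_Y^2\ge6$, and the base cycles are $0$ or $e_p$. Inequality (3.3) gives $\ell\cdot h\le3$.

By the equations $h^2=1$ and $K\cdot h=-3$, a plane of degree $d\in\{2,3\}$ has a proper rational base point $p$ of multiplicity $d-1$. Then $\ell,h\in M(\ell-e_p)$. ∎

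Theorem 1 follows from Theorem 3.6 and the next example.

**Example 3.7.** Let $k=\mathbb Q$. On a rational surface, the points over a given number field are Zariski dense in the Weil restriction, so the points below can be chosen in general position. Links at points of degrees 2 and 3 lead from $\mathbb P^2$ to a surface $X$ of type $D_6$. A general point of degree 5 gives a link $X\leftarrow Y\to X'$ with $K_Y^2=1$. The surface $Y$ has kind (e).

The rank two lattice $\operatorname{Pic}(Y)$ contains exactly two classes $A$ with $A^2=-K_Y\cdot A=6$, namely $-K_X$ and $-K_{X'}$. They satisfy $K_X+K_{X'}=12K_Y$ and $K_X\cdot K_{X'}=66$.

Let $B,B'$ be standard cycles supported on proper points of $Y$. By Lemma 2.4, the classes
$$h=-K_X-B,\qquad h'=-K_{X'}-B'$$
are planes. They do not form a Jonquières pair. Indeed, the coefficients of $B+B'$ are at most 4, so every fibre class satisfies $F\cdot(h+h')\ge-12\,K\cdot F=24$.

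Now take $B=B'=2e_p+e_{p'}$, so that $h\cdot h'=61$. For small rational $\varepsilon>0$, the class $c=-K_Y-\varepsilon B$ is nef and big. The cycle $B$ is the only standard cycle of least weight, so $M(c)=\{h,h'\}$.

The values of $c$ on planes are discrete. For small $\eta>0$, the only plane strictly closer than $h$ to the normalization of $c+\eta h'$ is therefore $h'$. After moving $h$ to $\ell$, we see that the inequality given by $h'$ cannot be omitted.

## 4. Cells adjacent to the cell of the identity

**Proposition 4.1.** *Every Jonquières pair is contained in $M(c)$ for some $c\in\mathcal E$.*

*Proof.* Let $h,h'\in M(F)$ and $a=\mu(F)$. Lemma 1.3, applied to $h+h'$, gives a conic bundle $X$ on which $m_q(h)+m_q(h')\le a$ for all $q$. Computing $h^2+aK\cdot h$ gives
$$\sum m_q(h)(a-m_q(h))\deg q=1-3a+\tfrac14a^2K_X^2 .$$
The right side is 0 for $\mathbb F_n$ and $C_5$, and 1 for $C_6$. So the multiplicities of $h$ are $0$ or $a$, except that on $C_6$ exactly one point $p$ has multiplicity 1, and $p$ is rational. Define $p'$ in the same way for $h'$.

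Let $Z\to X$ blow up the base points of $h$ and $h'$. We claim that $-K_Z\cdot C\ge0$ for every curve $C$ in a fibre. If $X$ is not of type $C_6$, or if $p=p'$, this holds because $h+h'+aK_Z$ is a multiple of $F$.

Otherwise the two sets of base points are disjoint. Let $E$ and $E'$ be the sums of the corresponding classes $e_q$. The number $j=-K_X\cdot C/2$ is an integer, and
$$-K_Z\cdot C=2j-E\cdot C-E'\cdot C .$$
Nefness of $h$ and $h'$ gives
$$E\cdot C\le j+\tfrac12e_p\cdot C,\qquad E'\cdot C\le j+\tfrac12e_{p'}\cdot C .$$
The claim follows unless, say, $e_p\cdot C\ge2$.

In that case $C$ comes from a fibre that is singular at $p$, and $j=1$. By (1.3), the root of $p$ cannot have multiplicity 2 in $h$. So $p$ is proper, and (1.3) gives $e_p\cdot C=2$. Thus $E\cdot C\le2$.

After blowing up $p$, the strict transform of the fibre has self-intersection $-4$ and canonical degree 0. By (1.2), its field of constants is quadratic. Hence $e_{p'}\cdot C=0$ and $E'\cdot C$ is even, which gives $E'\cdot C\le0$. The claim is proved.

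For large $s$, the class $c=-K_Z+sF$ is effective by Riemann–Roch. Increasing $s$ makes it non-negative on the horizontal components of an effective representative, hence nef. It also makes $c^2>0$ and $K\cdot c<0$. Every plane $g$ satisfies $c\cdot g\ge3+sa$, with equality for $h$ and $h'$. ∎

*Proof of Theorem 2.* Put $h=f_\#\ell$. Suppose that $\ell,h\in M(c)$ with $c\in\mathcal N$. If $t>0$, Proposition 3.2 shows that $f$ is of Jonquières type.

If $t=0$, rescale $c$ to the form (3.2). Then $K_Y^2\ge c^2>0$, and both planes are standard over $Y$ by Proposition 3.3. Their non-rational base points $q$ are proper and satisfy $m_q(c)\ge\theta_q$. The test class is therefore a convex combination of the nef classes $c_{Y'}$, where $Y'\to Y$ blows up a subset of these points. So it is nef.

Conversely, Proposition 4.1 handles the maps of Jonquières type. Suppose that $\ell$ and $h$ are standard over $Y$, with $K_Y^2>0$ and nef test class $c$.

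If there are non-rational points, then $c^2$ is not an integer. Indeed, each of the at most two such points subtracts $j-2+1/j$ from $K_Y^2$ in kind (b), where $j\ge3$ is its degree, and $25/18$ in kind (d). So $c^2>0$ in every case.

The base cycles of $\ell$ and $h$ have least weight for $c$. This weight is $0,1,1,2,3$ in the five kinds respectively. Proposition 3.3 gives $\ell,h\in M(c)$, and Lemma 3.4 gives $\deg f\le66$.

For sharpness, take $B$ and $B'$ with disjoint supports in Example 3.7. Then $h,h'\in M(-K_Y)$ and $h\cdot h'=66$. ∎

**Remark 4.2.** Let $k$ be algebraically closed. Only kinds (a) and (b) occur. In kind (b), $Y$ is $\mathbb F_0$ or $\mathbb F_2$, and $\deg f\le2$. Kind (a) says that $f$ is resolved by a weak del Pezzo surface. This recovers [Lo1, Théorème 2], without the anticanonical condition.

## 5. Cells quasi-adjacent to the cell of the identity

The points at infinity of $\mathcal V(f)$ are the rays of non-zero nef isotropic classes $\xi$ with $f_\#\ell\in M(\xi)$. Indeed, these conditions are closed, and such a $\xi$ is the limit of $\xi+\varepsilon f_\#\ell$. For $\mathcal V(f)\cap\mathcal E$, one adds the condition $K\cdot\xi\le0$, which is closed on nef classes.

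**Lemma 5.1.** *A nef class $\xi$ with $\mu(\xi)>0$ and $\nu(\xi)=0$ is a multiple of a fibre class.*

*Proof.* Take normal forms of $\xi+\varepsilon\ell$, with data $\nu_\varepsilon,t_\varepsilon,F_\varepsilon$. By the definition of $\nu$, we have $\nu_\varepsilon\to0$ as $\varepsilon\to0$. Inequality (3.1) then gives $t_\varepsilon\ge\mu(\xi)/3$ for small $\varepsilon$. By (2.3) with $h=\ell$, the degrees $F_\varepsilon\cdot\ell$ are bounded. Moreover $\xi\cdot F_\varepsilon\le2\nu_\varepsilon\to0$.

Pass to a sequence of constant degree, and rescale $\xi$ to have that degree. Then $\|\xi-F_\varepsilon\|^2=2\,\xi\cdot F_\varepsilon\to0$. Distinct integral classes are at distance at least 1, so $\xi=F_\varepsilon$ eventually. ∎

*Proof of Theorem 3.* Let $\xi$ be a point at infinity of $\mathcal V(\mathrm{id})\cap\mathcal E$, so that $\mu(\xi)=\xi\cdot\ell>0$. If $\xi$ is not a multiple of a fibre class, it has a normal form by Lemma 5.1.

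The left side of (2.2) is at most 0, and every term on the right is non-negative. So $t=0$, and each $\lambda_p$ is $0$ or $\nu$. This means that $\xi=-\nu K_Y$ with $K_Y^2=0$.

Conversely, fibre classes and nef classes $-K_Y$ with $K_Y^2=0$ are points at infinity of $\mathcal E$. It remains to find their closest planes. For fibre classes this was done in §2.4. For $-K_Y$, all weights equal 1, so by Proposition 3.3 the closest planes are the standard ones with only rational base points. Both assertions follow. ∎

**Corollary 5.2.** *Let $k$ be algebraically closed. The points at infinity of $\mathcal V(\mathrm{id})\cap\mathcal E$ are the classes $\ell-e_p$ with $p\in\mathbb P^2$, and the nef classes $3\ell-e_{p_1}-\dots-e_{p_9}$.*

*Proof.* A surface of kind (b) has $K_Y^2=8$, so only kind (a) occurs in Theorem 3. ∎

For each of these classes, the three largest multiplicities add up to the degree. None is therefore special in the sense of [Lo1], which requires this sum to exceed the degree.

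**Remark 5.3.** In [Lo1], distinct points of $\mathbb P^2$ are in almost general position if no four are aligned and no seven lie on a conic. For nine points, this does not imply that the anticanonical class is nef.

Start with an irreducible nodal cubic $\Gamma$. Twice in succession, apply a quadratic map centred at three general points of the current cubic. Then apply one centred at the node and two general points of the cubic. The composite $f$ has characteristic $(8;4^3,2^3,1^3)$, so it is not of Jonquières type.

Its base points are the node and eight other points of $\Gamma$. They are in almost general position by Bézout's theorem. On their blow-up, however, the strict transform of $\Gamma$ has anticanonical degree $-1$. By Theorem 3, neither $\mathcal V(f^{-1})$ nor $\mathcal V(f)$ is quasi-adjacent to $\mathcal V(\mathrm{id})$. The hypothesis in [Lo1, Théorème 3] should thus be read as nefness of the anticanonical class.

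## 6. Cells in the whole hyperbolic space

### 6.1. Proof of Theorem 4

The second assertion follows from the first, by Lemma 3.5 with $c'=c_S$.

For the first, let $c\in\mathbb H^\infty$ and $h_0,h_1\in M(c)$. Put $d=h_0\cdot h_1$ and $z=h_0+h_1$. We assume that $d$ is large and show that $(h_0,h_1)$ is a Jonquières pair. All constants, including those in $O(\cdot)$, are absolute.

**Fact 6.1.** *Every plane $g$ satisfies $\sqrt{d-1}\le\sqrt{g\cdot h_0-1}+\sqrt{g\cdot h_1-1}$.*

*Proof.* We may assume that the numbers $a_i=\sqrt{g\cdot h_i-1}$ are non-zero. Put $y=(h_0-g)/a_0+(h_1-g)/a_1$. Then $y\cdot g>0$ and $y\cdot c\le0$, so $y^2<0$. Expanding this inequality gives $d-1<(a_0+a_1)^2$. ∎

**Fact 6.2.** *There is a class $\xi$ with $\xi\cdot z=O(1)$ which is either a fibre class or a nef class $-K_Y$ with $K_Y^2=0$.*

*Proof.* Take a normal form of the nef class $z$. Fact 6.1 gives $\mu(z)\ge d/2$. By (3.1) and (2.2),
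$$6\nu+2t\ge d/2,\qquad 2\nu t+\sum\lambda_p(\nu-\lambda_p)\deg p\le2d+2 .$$
If $t\ge d/8$, then $F\cdot z=2\nu=O(1)$, and we take $\xi=F$.

Otherwise $\nu\ge d/24$. Then $t=O(1)$ and $\sum\min(\lambda_p,\nu-\lambda_p)\deg p=O(1)$. Let $Y\to X$ blow up the points with $\lambda_p>\nu/2$, and put $\xi=-K_Y$. We have
$$\xi\cdot z=6+\sum_{\lambda_p\le\nu/2}\lambda_p\deg p=\nu\xi^2+2t+\sum_{\lambda_p>\nu/2}(\nu-\lambda_p)\deg p .$$
Hence $0<\xi\cdot z=O(1)$, and the integer $\xi^2$ is zero.

Suppose that a curve $C$ on $Y$ has $j=K_Y\cdot C>0$. By (1.2), $C^2\ge-3j$. The class $y=\xi-C/3$ satisfies $y^2\ge1/3$ and $y\cdot\xi>0$, so it lies in the positive cone. The Hodge inequality gives
$$(2d+2)/3\le(y\cdot z)^2\le(\xi\cdot z)^2=O(1),$$
a contradiction. So $\xi$ is nef. ∎

**Fact 6.3.** *The planes $h_0$ and $h_1$ lie in $M(\xi)$.*

*Proof.* Suppose that $h_0\notin M(\xi)$. Theorem 3.6 gives a plane $g$ with $\xi\cdot g\le\xi\cdot h_0-1$, such that $g\cdot h_0\le61$ or $g,h_0\in M(F')$ for a fibre class $F'$.

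In the second case, $F'$ is not proportional to $\xi$. So $(\xi+F')^2\ge2$, while $(\xi+F')\cdot(g+h_0)=O(1)$. By the Hodge inequality, $g\cdot h_0=O(1)$ in both cases.

Put $\tau=\xi\cdot g/\xi\cdot h_0$ and $\tau'=\xi\cdot h_1/\xi\cdot h_0$. The classes $g-\tau h_0$ and $h_1-\tau'h_0$ lie in $\xi^\perp$, where the form is negative semi-definite. Their squares are $O(1)$ and $O(d)$. The Cauchy–Schwarz inequality gives
$$g\cdot h_1=\tau d+O(\sqrt d).$$
Since $1-\tau$ is bounded below by a positive constant, this contradicts Fact 6.1. The same argument applies to $h_1$. ∎

If $\xi$ is a fibre class, we are done. Suppose that $\xi=-K_Y$. By Proposition 3.3, $h_i=A_i-B_i$, where $A_i=(h_i)_Y$ and $B_i$ is a standard cycle with only rational points. The pair $(\alpha,\beta)=(\xi\cdot A_i,A_i^2)$ does not depend on $i$, and is $(3,1)$, $(4,2)$, $(5,5)$ or $(6,6)$.

The lattice $L=(\xi^\perp\cap\operatorname{Pic}Y)/\mathbb Z\xi$ is even and negative definite. It belongs to a finite list independent of $k$. Indeed, $Y$ is obtained by blowing up points of total degree at most 9 on a Mori fibre space with nef anticanonical class.

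Cover $L_{\mathbb R}$ by finitely many rational polyhedral cones with two properties:

- each cone lies on one side of the mirror of every reflection of $L$;
- any two non-zero vectors of one cone have negative product.

The vector $u=A_1-A_0$ satisfies $-u^2\ge2d-12$. By Gordan's lemma, the lattice points of each cone form a finitely generated monoid. For large $d$, we can therefore write $u=2\alpha v+u'$ in $L$, where $v\ne0$ and $u'$ lie in one cone.

Lift $v$ to $\operatorname{Pic}Y$, and consider the classical Eichler transvection
$$T_v(x)=x+(x\cdot\xi)v-\big(x\cdot v+\tfrac12(x\cdot\xi)v^2\big)\xi .$$
It is an isometry with inverse $T_{-v}$. It preserves $\operatorname{Pic}Y$, and it fixes $\xi$ and the $B_i$.

**Fact 6.4.** *The classes $T_vh_0$ and $T_{-v}h_1$ are planes.*

*Proof.* By symmetry, we treat the first. Put $A=T_vA_0$, which lies in the positive cone. To prove that $A$ is nef, let $C$ be a curve on $Y$ with $C^2<0$.

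If $K\cdot C<0$, then $\chi(T_{-v}C)=1$. Also $h^2(T_{-v}C)=0$, because $(K_Y-T_{-v}C)\cdot\xi<0$. So $T_{-v}C$ is effective, and $A\cdot C=A_0\cdot T_{-v}C\ge0$.

If $K\cdot C=0$, then $C^2=-2\kappa_C$, so the reflection in $C$ preserves $L$. Hence $v\cdot C$ and $u'\cdot C$ do not have opposite signs. Since $u\cdot C\ge-A_0\cdot C$, we obtain
$$A\cdot C=A_0\cdot C+\alpha\,v\cdot C\ge\tfrac12A_0\cdot C\ge0. \tag{6.1}$$

So $A$ is nef. In kind (a), Corollary 2.3 concludes. In the other kinds, take a normal form of $A$ with $X$ dominated by $Y$. Identity (2.2) gives $\nu\le\beta/\alpha$.

In kinds (d) and (e), $X$ has type $D_5$ or $D_6$, so $\nu=1$ and $\beta=K_X^2-\sum\lambda_p^2\deg p$. The morphism $Y\to X$ blows up no rational point, so this sum is not 1. Hence it is 0, and $A=-K_X$ with $K_X^2=\beta$. By Lemma 2.4, $A-B_0$ is a plane.

In kinds (b) and (c), integrality gives $\nu=1/2$ and $\lambda_p=0$, and then (2.2) gives $t=0$. So $A=-K_X/2$, where $X$ is $D_8$, $\mathbb F_0$ or $\mathbb F_2$. Again $Y\to X$ blows up no rational point, because $-K_Y$ is nef and $Y$ dominates no plane. Thus $B_0=e_p$ with $p$ proper on $X$.

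The class $A-e_p$ is a plane unless $X\simeq\mathbb F_2$ and $p$ lies on the negative section. In that case, the strict transform $C\subset Y$ of this section satisfies $A\cdot C=K\cdot C=0$. Then (6.1) gives $A_0\cdot C=0$. Since $p\in C$, this contradicts the nefness of $A_0-e_p$. ∎

To finish, we compute
$$h_0+h_1-T_vh_0-T_{-v}h_1=-\big((\alpha v+u')\cdot v\big)\,\xi .$$
This is a positive multiple of $\xi$, and $c\cdot\xi>0$. So one of the two new planes is strictly closer to $c$ than $h_0$ and $h_1$. This contradiction proves Theorem 4. ∎

### 6.2. A side of degree 41

**Example 6.5.** Let $k=\mathbb C$, and let $x,y$ be very general points of a smooth cubic $\Gamma$. Blow up $x$ five times and $y$ four times along $\Gamma$. This gives a surface $Y$ with exceptional classes $e_1,\dots,e_5$ and $e_6,\dots,e_9$. The class $\xi=-K_Y$ is nef.

No plane curve meets $\Gamma$ only in $\{x,y\}$. So the $(-2)$-curves are the seven curves $e_i-e_{i+1}$ with $i\ne5$. Let $R$ be their sum. They are all orthogonal to
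$$h=41\ell-16(e_1+\dots+e_5)-10(e_6+\dots+e_9).$$

Reflect repeatedly in $\ell-e_i-e_j-e_m$, using the three largest multiplicities each time. The degree drops through $34,26,22,17,12,8,5,3,2,1$. So an isometry of $\operatorname{Pic}Y$ fixing $K_Y$ sends $h$ to $\ell$. As in Fact 6.4, Riemann–Roch shows that $h$ is non-negative on $(-1)$-curves. Hence $h$ is nef, and it is a plane.

For large $s\ge43$, the class $c=s\xi+43R+\ell+h$ has positive square, and $c\cdot\ell=c\cdot h=3s+42$. A plane $g$ with $c\cdot g\le3s+42$ satisfies $\xi\cdot g=3$ and $R\cdot g=0$. So it is defined on $Y$, with characteristic $(d;a^5,b^4)$.

The equations $g^2=1$ and $K\cdot g=-3$ give
$$d=1+10j^2,\qquad a-b=3j,\qquad 3b=10j^2-5j$$
for an integer $j$, which cannot be 1. Then $(\ell+h)\cdot g=2+10j^2+10(j-2)^2$. This is at most 42 only for $j=0$ and $j=2$. Hence $M(c)=\{\ell,h\}$.

As in Example 3.7, the inequality given by $h$ cannot be omitted. So over $\mathbb C$, Jonquières maps do not cut out the cell of the identity in $\mathbb H^\infty$, and the bound 17 for adjacent cells fails there.
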